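\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\p{\partial}
\def\w{\wedge}
\def\X{\mathcal{X}}
\def\C{\mathbb{C}}
\def\i{\sqrt{-1}\,}
\def\ddc{dd^c}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Approximate geodesic-Einstein metrics]{A Narasimhan-Seshadri type theorem for approximate geodesic-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the polarized families of curves of genus at least two over a closed Riemann surface that admit geodesic-Einstein metrics up to an arbitrarily small uniform error. Such metrics exist if and only if the normalized class of the polarization contains a flat current, that is, a current given by a measure-preserving holomorphic motion. Over any Riemann surface, the diffuse limits of approximate solutions are exactly the diffuse flat currents. Flatness implies a Milnor-Wood type inequality and is strictly stronger than semistability. In particular, Kobayashi's theorem on semistable vector bundles does not extend to fibrations, contrary to a conjecture of Finski.
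\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

By the theorem of Narasimhan and Seshadri \cite{NS}, a polystable vector bundle over a closed Riemann surface carries a projectively flat unitary connection. Donaldson \cite{Don1} and Uhlenbeck and Yau \cite{UY} extended this to higher dimensions, with Hermitian-Einstein metrics in place of projectively flat ones. Semistability also has a metric counterpart: a bundle is semistable precisely when it carries metrics whose mean curvature is uniformly as close to a constant as one wishes. This is due to Kobayashi \cite[Theorem 6.10.13]{Ko1} over projective manifolds; see Jacob \cite{Jac} for the K\"ahler case.

Kobayashi \cite{Ko2} also formulated the Einstein condition for Finsler metrics, which are metrics on $\mathcal{O}_{P(E)}(1)$. Feng, Liu and Wan \cite{FLW1} showed that a Finsler-Einstein bundle is semistable. They bounded a Donaldson type functional from below and passed through approximate Hermitian-Einstein metrics. In \cite{FLW2} they replaced $(P(E),\mathcal{O}_{P(E)}(1))$ by an arbitrary holomorphic fibration $\pi:\X\to (M,\omega)$ with a relatively ample line bundle $L$. A fibrewise positive metric $\phi$ on $L$ is called \emph{geodesic-Einstein} if its geodesic curvature $c(\phi)$ satisfies $tr_\omega c(\phi)=\lambda$, where $\lambda$ is a topological constant. We say that $L$ admits an \emph{approximate geodesic-Einstein structure} if
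\begin{align}\label{0.1}
\inf_{\phi}\ \max_{\X}\,|tr_\omega c(\phi)-\lambda|=0 .
\end{align}
This is the direct analogue of Kobayashi's notion. (Wan \cite{Wan} uses the same words for a weaker condition, with the $L^2$-norm along the fibres.) Finski \cite[Theorem 1.1]{Fin1} proved that (\ref{0.1}) implies the asymptotic semistability of the direct images $\pi_*L^k$, and he conjectured the converse. In \cite{Fin2} he proved the converse with the $L^1$-norm in place of the maximum. This leaves the following problem.

\medskip
{\bf Problem:} \emph{What is the geometric counterpart of an approximate geodesic-Einstein structure? Is it semistability, as for vector bundles?}
\medskip

We solve this problem when the base and the fibres are curves. Throughout the paper, $\pi:\X\to M$ is a proper holomorphic submersion onto a connected Riemann surface, with connected fibres $\X_z$ of genus $g\geq2$, and $K=K_{\X/M}$. When $M$ is closed, $F$ denotes the class of a fibre. We call a class $\alpha\in H^{1,1}(\X,\mathbb{R})$ \emph{normalized} if $\alpha\cdot F=1$ and $\alpha^2=0$. The normalized class of $L$ is
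$$\alpha=\frac{c_1(L)}{L\cdot F}-\frac{L^2}{2(L\cdot F)^2}\,F .$$
Semistability means that $\alpha$ is nef (cf. \cite[Theorem 1.3]{Fin1}).

We call a closed positive $(1,1)$-current $T$ on $\X$ \emph{flat} if every point $z_0\in M$ lies in a disc $U$ over which
\begin{align}\label{0.2}
T=\int_A[\Gamma_a]\,d\mu(a).
\end{align}
Here $\mu$ is a finite positive measure on $\X_{z_0}$ with support $A$, and the $\Gamma_a$ are the graphs of pairwise disjoint holomorphic sections $\sigma_a$ over $U$ with $\sigma_a(z_0)=a$. In the language of \cite{BLS}, $T$ is uniformly laminar and its leaves are unramified over $M$. We call $T$ \emph{diffuse} if it gives no mass to any curve; for a flat current this means that $\mu$ has no atoms. Transport along the leaves makes $\pi_1(M)$ act on $(A,\mu)$ by measure-preserving homeomorphisms. This action takes the place of the unitary representation of Narasimhan and Seshadri.

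\begin{thm}\label{t1}
Let $M$ be closed and let $L$ be a relatively ample line bundle on $\X$. Then $L$ admits an approximate geodesic-Einstein structure if and only if its normalized class contains a flat current.
\end{thm}

Theorem \ref{t1} rests on a statement about currents which is valid over any base. We call a smooth closed real $(1,1)$-form \emph{admissible} if it is positive on the fibres.

\begin{thm}\label{t2}
Let $M$ be any Riemann surface and let $T\neq0$ be a diffuse closed positive $(1,1)$-current on $\X$. Then $T$ is a weak limit of admissible forms whose geodesic curvatures tend to zero locally uniformly if and only if $T$ is flat.
\end{thm}

The equation $c=0$ is the homogeneous complex Monge-Amp\`ere equation, and its smooth admissible solutions are foliated by holomorphic sections. Theorem \ref{t2} says that these sections survive when the equation holds only up to a small uniform error, with no control on the fibre metrics. It also says that they are the only obstruction to approximation.

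Flatness has numerical consequences that do not follow from semistability.

\begin{thm}\label{t3}
Let $M$ be closed of genus $q$. Suppose that $L$ admits an approximate geodesic-Einstein structure, and let $\alpha$ be its normalized class.
\begin{enumerate}
\item One has $0\leq K\cdot\alpha\leq\max(q-1,0)$.
\item If $q\leq1$, or if $\alpha$ is semiample, then $K^2=0$ and $\alpha=K/(2g-2)$. In this case $L$ admits a geodesic-Einstein metric.
\end{enumerate}
\end{thm}

For $L=K$, the inequality in (1) reads $K^2\leq(2g-2)(2q-2)$, which is the canonical class inequality (cf. \cite{Liu}). Theorems \ref{t1} and \ref{t3} hold for every real normalized class, and we prove them in that generality.

\begin{cor}\label{c4}
For all $g\geq2$ and $q\geq1$ there is a semistable triple $(\X,M,L)$, with fibres of genus $g$ and base of genus $q$, which admits no approximate geodesic-Einstein structure.
\end{cor}

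Several earlier ideas enter the proofs. Pseudo-holomorphic curves were used to estimate the curvature of Hamiltonian connections by Polterovich \cite{Pol} and Entov \cite{Ent}. Donaldson \cite{Don2} studied the homogeneous Monge-Amp\`ere equation through holomorphic discs. Obstructions to regular solutions of its Dirichlet problem were found in \cite{LV}, \cite{Dar}, \cite{RW} and, by means of branched covers, in \cite{GS}. Currents directed by a holomorphic motion are studied in \cite{Duj} and \cite{FWW}. Our proof of Theorem \ref{t3}(1) adapts the area distortion argument of Astala \cite{Ast} and of Eremenko and Hamilton \cite{EH}.

Section \ref{s1} collects the facts we need. In Section \ref{s2}, we construct holomorphic sections from Gromov's theory and show that limits of approximate solutions are flat. In Section \ref{s3}, we go in the opposite direction and smooth a flat current by thickening its leaves. Section \ref{s4} contains the proofs of the global statements and the questions that we have not been able to settle.

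\section{A brief review of geodesic curvature and holomorphic sections}\label{s1}

In this section we fix the notation and recall some standard results. We write $\ddc=\frac{\sqrt{-1}}{2\pi}\p\bar\p$, $\Delta_r=\{|z|<r\}$ and $\X_U=\pi^{-1}(U)$. Local coordinates $(z,v)$ on $\X$ are always chosen so that $\pi(z,v)=z$, and $dA=\i dz\w d\bar z$. Forms on $M$ are identified with their pull-backs to $\X$.

Let $\beta$ be a real $(1,1)$-form, or a current of order zero, with coefficients $\beta_{z\bar z},\beta_{z\bar v},\beta_{v\bar z},\beta_{v\bar v}$. For a continuous lift $H=\p_z+h\,\p_v$ of $\p_z$, set
$$\beta(H)=\beta_{z\bar z}+2\,{\rm Re}(h\beta_{v\bar z})+|h|^2\beta_{v\bar v}.$$
If $H$ is tangent to a holomorphic section $\sigma$, then $\sigma^*\beta=\beta(H)\,dA$. An admissible form decomposes as $\theta=c(\theta)+\theta^V$ (cf. \cite[Lemma 1.1]{FLW2}), where
\begin{align}\label{1.1}
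c(\theta)=\Big(\theta_{z\bar z}-\frac{|\theta_{z\bar v}|^2}{\theta_{v\bar v}}\Big)dA,\qquad
\theta^V(H)=\frac{|\theta_{z\bar v}+h\theta_{v\bar v}|^2}{\theta_{v\bar v}} .
\end{align}
The form $c(\theta)$ is the geodesic curvature. The form $\theta^V$ is semipositive of rank one, and its kernel is the horizontal distribution of $\theta$. Hence $\theta^2=2c(\theta)\w\theta^V$ and
\begin{align}\label{1.2}
c(\theta)=\min_H\theta(H)\,dA .
\end{align}

Suppose that $M$ is closed. Then $\X$ is projective. By the $\p\bar\p$-lemma, (\ref{0.1}) holds if and only if
\begin{align}\label{1.3}
\text{$\alpha$ contains admissible forms $\theta_j$ with }\ \max_\X|c(\theta_j)/\omega|\to0 .
\end{align}
This condition does not depend on $\omega$, and it makes sense for every normalized class.

For any $M$, the hyperbolic metrics of the fibres define a metric on $K$. By \cite{Wol} and \cite{Sch}, its curvature form $\theta_K$ is admissible and semipositive.

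\begin{lemma}\label{l11}
Let $M$ be closed and let $\alpha$ be normalized. Then $K\cdot\alpha\geq0$. If equality holds, then $K^2=0$, $\alpha=K/(2g-2)$ and $c(\theta_K)=0$. Equality holds whenever there is a smooth curve $Z\subset\X$, unramified over $M$, with $Z^2=\alpha\cdot Z=0$.
\end{lemma}
\begin{proof}
The classes $K$ and $\alpha$ have nonnegative squares and positive degrees on $F$. By the Hodge index theorem $K\cdot\alpha\geq0$, with equality only if the two classes are proportional. In that case $\int c(\theta_K)\w\theta_K^V=0$, so $c(\theta_K)=0$. If $Z$ is as stated, then $Z$ is proportional to $\alpha$, again by the Hodge index theorem. The normal bundle of $Z$ is $K^{-1}|_Z$, so $K\cdot Z=-Z^2=0$.
\end{proof}

We fix a Hermitian metric on $\X$. The following four facts will be used repeatedly.
\begin{description}
\item[S1)] The holomorphic sections over a disc have uniformly bounded derivatives on compact subsets, so they form a normal family. Otherwise Brody's rescaling \cite{Bro} would give a nonconstant entire curve in a fibre.
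\item[S2)] If $\sigma_j\to\sigma$, $\tau_j\to\tau$ and the sections $\sigma_j,\tau_j$ are disjoint, then $\sigma$ and $\tau$ are equal or disjoint. This is Hurwitz's theorem.
\item[S3)] If $f:\Delta_4\to\C\setminus\{0,1\}$ is holomorphic, then Landau's inequality (cf. \cite{Hem}) gives
\begin{align}\label{1.4}
|f'|\leq C|f|\,(1+|\log|f||)\quad\text{on }\overline\Delta_3,
\end{align}
with an absolute constant $C$. Hence an upper bound for $|f|$ at one point of $\overline\Delta_3$ gives an upper bound on all of $\overline\Delta_3$.
\item[S4)] Every family of pairwise disjoint holomorphic graphs in $\Delta_4\times\C$ is contained in such a family which covers $\Delta_4\times\C$. This is S\l odkowski's theorem \cite{Slo}.
\end{description}

By S1) and S2), the sections $\sigma_a$ in (\ref{0.2}) depend continuously on $a$. Their graphs fill $\supp T\cap\X_U$, and their tangent field $H$ is continuous there and satisfies $T(H)=0$.

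\begin{lemma}\label{l12}
The sections and the measure in (\ref{0.2}) are determined by $T$.
\end{lemma}
\begin{proof}
Take two representations, with tangent fields $\p_z+h_k\p_v$, $k=1,2$. Since $T$ is positive and vanishes on both fields, $|h_1-h_2|^2T_{v\bar v}=0$. So $h_1=h_2$ on $\supp T$. Harnack's inequality, applied to $\log|\sigma_a-\sigma_b|$, gives locally
$$|h_1(z,v)-h_1(z,v')|\leq C|v-v'|\log(1/|v-v'|).$$
Let $\sigma$ and $\tau$ be sections of the two families through a common point. Near that point $f=\sigma-\tau$ satisfies $|f'|\leq C|f|\log(1/|f|)$. This is impossible at an isolated zero, so $\sigma=\tau$. The measure is then determined by $T\w dA$.
\end{proof}

Thus the local graphs fit together into a lamination of $\supp T$, and we call them the \emph{leaves} of $T$. The measure $\mu$ is transported along the leaves to a measure $\mu_z$ on each fibre.

\section{Limits of approximate solutions}\label{s2}

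In this section we show that every limit of approximate solutions is flat. We take $M=\Delta_R$ with $0<R\leq\infty$, and we put $\Sigma=\X_0$.

A \emph{motion} over $\Delta_r$ is a homeomorphism $\Phi:\Delta_r\times\Sigma\to\X_{\Delta_r}$ such that each $\sigma_a=\Phi(\cdot,a)$ is a holomorphic section with $\sigma_a(0)=a$. It is \emph{smooth} if it is a diffeomorphism. We write $\Phi_z=\Phi(z,\cdot)$.

Let $\Phi$ be smooth. The derivatives $\p\Phi_z$ and $\bar\p\Phi_z$ at a point $a$ are holomorphic sections of $\sigma_a^*K^{-1}$. Their quotient has modulus less than one and vanishes at $z=0$. So the Schwarz lemma gives
\begin{align}\label{2.1}
|\bar\p\Phi_z|\leq\frac{|z|}{r}\,|\p\Phi_z| .
\end{align}

\begin{lemma}\label{l21}
Let $0<r<r'<R$. For every admissible form $\theta$ there is a smooth motion over $\Delta_r$ such that, for all $a\in\Sigma$,
\begin{align}\label{2.2}
\int_{\Delta_r}\sigma_a^*\theta^V\leq C(r,r')\sup_{\X_{\Delta_{r'}}}|c(\theta)/dA| .
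\end{align}
\end{lemma}
\begin{proof}
Fix a smooth map $f$ from $S^2=\C\cup\{\infty\}$ to $\Delta_{r'}$ with $f(z)=z$ on $\Delta_r$. For $0\leq s\leq1$, let $Y_s\to S^2$ be the pull-back of $\X$ by the map $sf$. A smooth trivialization of $\X$ identifies every $Y_s$ with $S^2\times\Sigma$.

The pull-back $\theta_s=c_s+\theta^V_s$ of $\theta$ is closed and positive on the fibres. Here $c_s$ is a horizontal form, and the kernel of $\theta_s^V$ is a horizontal distribution. Define an almost complex structure $J_s$ on $Y_s$ by taking the given structure on the fibres and the lift of the structure of $S^2$ on this distribution. For $\Lambda$ large, the forms $\Omega_s=\theta_s+\Lambda\omega_{S^2}$ are symplectic and compatible with $J_s$. The pair $(\Omega_0,J_0)$ is a product structure.

We use the following theorem of Gromov \cite{Gro} and McDuff \cite{McD}; see also \cite{Wen}. For such a path $(\Omega_s,J_s)$, the $J_1$-holomorphic spheres in the class $B=[S^2\times pt]$ are the leaves of a smooth foliation. In our case $\pi_2=\mathbb{Z}B$, so no bubbling can occur. The spheres are embedded, regular and pairwise disjoint for every $s$, and the foliation continues from $s=0$ to $s=1$.

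The projection to $S^2$ is holomorphic and has degree one on each sphere, so each sphere is a section $\sigma$. By homotopy invariance $\int\sigma^*\theta_1=\int_B\theta_0=0$. Therefore
$$\int_{S^2}\sigma^*\theta_1^V=-\int_{S^2}\sigma^*c_1\leq\sup_{\X_{\Delta_{r'}}}|c(\theta)/dA|\int_{S^2}|f^*dA| .$$
The integrand on the left is nonnegative. Over $\Delta_r$, the structure $J_1$ is the complex structure of $\X$, because the horizontal distribution of $\theta$ is complex. Restricting the spheres to $\Delta_r$ proves the lemma.
\end{proof}

\begin{prop}\label{p22}
Let $\theta_j$ be admissible forms such that $c(\theta_j)\to0$ locally uniformly and $\theta_j\to T$ weakly. Then there are a motion $\Phi$ over $\Delta_R$ and a measure $\mu$ on $\Sigma$ with
$$T=\int_\Sigma[\Gamma_a]\,d\mu(a).$$
Moreover, there are smooth motions $\Phi^j$ over discs $\Delta_{r_j}$, with $r_j\to R$, whose tangent fields $H_j$ converge locally uniformly to the tangent field $H$ of $\Phi$.
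\end{prop}
\begin{proof}
Since $\theta_j\geq c(\theta_j)$, the current $T$ is positive and the $\theta_j$ have locally bounded mass. By Lemma \ref{l21}, after passing to a subsequence we have smooth motions $\Phi^j$ over $\Delta_{r_j}$, with $r_j\to R$, such that
$$e_j:=\sup_{a\in\Sigma}\int_{\Delta_{r_j}}q_j(\Phi^j(z,a))\,dA\to0,\qquad q_j:=\theta_j^V(H_j)\geq0 .$$

By S1) and S2), the maps $\Phi^j$ are locally equicontinuous. Indeed, two of their sections through points tending to the same point of $\Sigma$ must have the same limit. So a subsequence converges locally uniformly to a map $\Phi$. This map is surjective by compactness and injective by S2), hence it is a motion. The inverses converge as well, and the Cauchy estimates give $H_j\to H$.

Fix $r<r'<R$. Below, $j$ is large and $C$ is independent of $j$. By (\ref{2.1}), the maps $\Phi^j_z$ are uniformly quasiconformal for $|z|\leq r'$.

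\emph{We first show that $T(H)=0$.} Measure derivatives and Jacobians with the hyperbolic metrics of the fibres, and let $da$ be the area form of $\Sigma$. Since $\theta_K\geq0$, the function $z\mapsto|\p\Phi^j_z|^2(a)$ is subharmonic. It dominates the Jacobian, and it is at most $C$ times the Jacobian. Hence
$$\int_\Sigma\sup_{|z|\leq r}{\rm Jac}\,\Phi_z^j\,da\leq C\int_{\Delta_{r'}}\int_\Sigma{\rm Jac}\,\Phi_z^j\,da\,dA\leq C .$$
Changing variables by $\Phi^j$, we find that the integral of $q_j$ over $\X_{\Delta_r}$ is at most $Ce_j$. Thus $\theta_j(H_j)\to0$ in $L^1_{loc}$. The masses of the $\theta_j$ are locally bounded and $H_j\to H$, so $T(H)=0$.

\emph{Next we show that the slices of $T$ are preserved by $\Phi$.} Let $\chi$ be a smooth real function on $\Sigma$. Extend it to a function $\chi_j$ which is constant on the sections of $\Phi^j$, and put $G_j(z)=\int_{\X_z}\chi_j\theta_j$. Since $\theta_j$ is closed and $H_j\chi_j=0$,
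$$\p_zG_j=-\int_{\X_z}d\chi_j\w\iota_{H_j}\theta_j .$$
On a fibre, $\iota_H\theta=\i(\theta_{z\bar v}+h\theta_{v\bar v})\,d\bar v$. So (\ref{1.1}) and the Cauchy-Schwarz inequality give
$$|\p_zG_j|^2\leq C\int_{\X_z}\theta_j\cdot\int_{\X_z}q_j\,d\chi_j\w*d\chi_j ,$$
where $*$ is the Hodge star of the fibre. The first factor is bounded. By quasiconformality, $(\Phi_z^j)^*(d\chi_j\w*d\chi_j)\leq C\,d\chi\w*d\chi$ pointwise. Hence
$$\int_{\Delta_r}|\p_zG_j|^2\,dA\leq Ce_j\int_\Sigma d\chi\w*d\chi\to0 .$$
The functions $\chi_j$ converge locally uniformly to the extension of $\chi$ along $\Phi$. Therefore $G_j$ converges weakly, and its limit is a constant $\mu(\chi)$. This defines a positive measure $\mu$ with $\Phi^*(T\w dA)=dA\otimes\mu$.

A positive current $S$ with $S(H)=0$ equals $S_{v\bar v}\i(dv-h\,dz)\w(d\bar v-\bar h\,d\bar z)$, so it is determined by $S\w dA$. Applying this to $T$ and to $\int[\Gamma_a]\,d\mu(a)$ completes the proof.
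\end{proof}

\section{A regularization of flat currents}\label{s3}

In this section $M$ is any Riemann surface, and we approximate a diffuse flat current by admissible forms. We thicken each leaf to the radius at which it sees a small fixed mass $\eta$ of other leaves. This radius follows the local dilation of the motion, which keeps the geodesic curvature small without any regularity assumption on $\mu$.

\begin{prop}\label{p31}
Let $T\neq0$ be a diffuse flat current. For small $\eta>0$ there are admissible forms $\theta_\eta=T+\ddc u_\eta$ such that, as $\eta\to0$,
$$u_\eta\to0\ \text{ in }L^1_{loc},\qquad c(\theta_\eta)\to0\ \text{ locally uniformly}.$$
If $M$ is closed, with universal covering $f:\widetilde M\to M$, then there are numbers $\epsilon(\eta)\to0$ such that
\begin{align}\label{3.1}
|\tau^*\theta_\eta|\leq\epsilon(\eta)f^*\omega
\end{align}
for every holomorphic lift $\tau:\widetilde M\to\X$ of $f$ which either is a leaf of $T$ or avoids $\supp T$.
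\end{prop}

We need some preparation. Let $s$ be the canonical section of the line bundle of the diagonal in $\X\times_M\X$. This bundle has degree one on the curves $\X_z\times\{y\}$. So it has a smooth metric whose curvature form $\beta$ is positive on all these curves. Put $d(x,y)=|s(x,y)|$. In a chart, $\log d(x,y)-\log|v(x)-v(y)|$ is smooth.

For a local holomorphic section $\sigma$ with graph $\Gamma$, let $d_\sigma$ and $\beta_\sigma$ be the pull-backs of $d$ and $\beta$ by $x\mapsto(x,\sigma(\pi x))$. The Poincar\'e-Lelong formula gives
\begin{align}\label{3.2}
\ddc\log d_\sigma^2=[\Gamma]-\beta_\sigma .
\end{align}

By S1), every point of $M$ is the centre of a coordinate disc $U\cong\Delta_4$ with the following properties.
\begin{enumerate}
\item[(a)] $U$ is relatively compact in a disc $\widehat U$ over which (\ref{0.2}) holds.
\item[(b)] There are $\delta>0$ and finitely many charts $U\times\Delta_1\subset\X_U$, each extending beyond its closure, such that every subset of $\X_U$ of diameter less than $10\delta$ lies in one of them.
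\item[(c)] The part over $U$ of any holomorphic section over $\widehat U$ has diameter less than $\delta$.
\end{enumerate}
To see this, choose the charts and $\delta$ first, and then shrink $U$ and rescale $z$. We fix a locally finite family of such discs $U_i$ for which the smaller discs $\{|z_i|<1\}$ cover $M$. Constants $C$ may depend on the disc, but not on $\eta$ or on the leaves.

For $y\in\supp T\cap\X_z$ and $\eta<\mu_z(\X_z)$, define
$$R(y)=\min\big\{r:\ \mu_z\{y':d(y',y)\leq r\}\geq\eta\big\}.$$
The function $R$ is lower semicontinuous. It is positive because $\mu_z$ has no atoms, and $R(y)=d(y',y)$ for some $y'\in\supp\mu_z$. Balls of a fixed radius centred on $\supp T$ have masses which are locally bounded below. Hence $R\to0$ locally uniformly as $\eta\to0$.

Let $U$ be one of the discs $U_i$. For each leaf $\sigma$ over $U$, choose a \emph{companion} leaf $\sigma'$ with $d(\sigma'(0),\sigma(0))=R(\sigma(0))$.

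\begin{lemma}\label{l32}
There is a positive Borel function $\rho=\rho_\eta$ on $\supp T$, smooth along the leaves, with the following properties. For each $U=U_i$, all small $\eta$ and all leaves $\sigma$ over $U$,
\begin{align}\label{3.3}
\big\|\log\rho(\sigma)-\log d(\sigma',\sigma)\big\|_{C^2(\overline\Delta_1)}\leq C .
\end{align}
Moreover, $\rho\to0$ locally uniformly as $\eta\to0$. For fixed $\eta$, every leafwise derivative of $\log\rho$ is locally bounded.
\end{lemma}
\begin{proof}
We first prove that, on $\overline\Delta_3$,
\begin{align}\label{3.4}
C^{-1}d(\sigma',\sigma)\leq R(\sigma)\leq C\,d(\sigma',\sigma).
\end{align}
For small $\eta$, all the leaves that occur below come within $\delta$ of $\sigma$. By (b) and (c) they lie in one chart, and we regard them as functions of $z$.

Consider the leaves $\sigma''$ with $d(\sigma''(0),\sigma(0))\leq R(\sigma(0))$. They have total mass at least $\eta$. For each of them, $(\sigma''-\sigma)/(\sigma'-\sigma)$ is bounded at $0$, and it either omits $0$ and $1$ or is constant. By S3) it is bounded on $\overline\Delta_3$. This gives the upper bound in (\ref{3.4}).

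Now fix $z\in\overline\Delta_3$. The leaves with $d(\sigma''(z),\sigma(z))\leq R(\sigma(z))$ have mass at least $\eta$. So one of them satisfies $d(\sigma''(0),\sigma(0))>R(\sigma(0))/2$. Applying S3) to $(\sigma'-\sigma)/(\sigma''-\sigma)$ gives the lower bound.

By (\ref{3.4}), on each $U_i$ the function $\log R(\sigma)$ differs on $\overline\Delta_3$ by a bounded amount from the harmonic function $k_i=\log|\sigma'-\sigma|$. Let $\ell_i$ be the convolution of $\log R(\sigma)$, in the coordinate $z_i$, with a fixed smooth radial probability density supported in $\Delta_1$. This convolution fixes $k_i$, so $\ell_i-k_i$ is bounded in $C^2(\Delta_2)$.

On the overlap of $\{|z_i|<3\}$ and $\{|z_m|<3\}$, the function $k_i-k_m$ is harmonic and bounded along each leaf. Hence it is bounded in $C^2$ on compact subsets of the overlap. Define $\log\rho=\sum_m\chi_m\ell_m$, where $\{\chi_m\}$ is a partition of unity subordinate to the discs $\{|z_m|<1\}$. Then $\log\rho(\sigma)-k_i$ is bounded in $C^2(\overline\Delta_1)$, and so is $\log d(\sigma',\sigma)-k_i$. This proves (\ref{3.3}). The remaining assertions hold because $R\to0$ locally uniformly, while $\log R$ is locally bounded for fixed $\eta$.
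\end{proof}

\begin{proof}[The proof of Proposition \ref{p31}]
For a leaf $\sigma$, write $\rho_\sigma=\rho\circ\sigma\circ\pi$, and define
$$\Theta_\sigma=\beta_\sigma+\ddc\log(d_\sigma^2+\rho_\sigma^2),\qquad\theta_\eta=\int\Theta_{\sigma_a}\,d\mu(a).$$
By Lemmas \ref{l12} and \ref{l32}, $\theta_\eta$ is a globally defined smooth closed form. By (\ref{3.2}), $\theta_\eta=T+\ddc u_\eta$, where
$$u_\eta(x)=\int_{\X_{\pi x}}\log\Big(1+\frac{\rho(y)^2}{d(x,y)^2}\Big)\,d\mu_{\pi x}(y).$$
Since $\rho\to0$, we have $u_\eta\to0$ in $L^1_{loc}$.

From now on we work over the disc $\overline\Delta_1$ in some $U=U_i$. Put
$$w=\log\frac{d_\sigma^2}{\rho_\sigma^2},\qquad t=\frac{1}{1+e^w}=\frac{\rho_\sigma^2}{d_\sigma^2+\rho_\sigma^2}.$$
Away from the graph of $\sigma$, a direct computation using (\ref{3.2}) gives
\begin{align}\label{3.5}
\Theta_\sigma=t\,\big(\beta_\sigma+\ddc\log\rho_\sigma^2\big)+t(1-t)\,\frac{\sqrt{-1}}{2\pi}\,\p w\w\bar\p w .
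\end{align}
By S1) and (\ref{3.3}), the form $\beta_\sigma+\ddc\log\rho^2_\sigma$ has bounded coefficients and is uniformly positive on the fibres. Hence $\Theta_\sigma$ is positive on the fibres, so $\theta_\eta$ is admissible, and
\begin{align}\label{3.6}
\Theta_\sigma\geq-Ct\,dA .
\end{align}

For the upper bound, fix a point $x$. By (b) and (c), there is a chart which contains $x$, all the sections over $\widehat U$ that pass within $\delta$ of $x$, and the companions of those which are leaves. Apply S4) to the leaves lying in this chart, together with the constant graphs $v=2$ and $v=3$. We obtain a holomorphic function $\tau:\Delta_4\to\C\setminus\{2,3\}$ whose graph contains $x$ and is equal to or disjoint from each of these leaves. Let $H$ be its tangent vector at $x$. By (\ref{1.4}), $|H|\leq C$. We claim that, for every leaf $\sigma$,
\begin{align}\label{3.7}
\Theta_\sigma(H)\leq C\sqrt{t}\quad\text{at }x.
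\end{align}

If $x$ lies on $\sigma$, then $\tau=\sigma$ and $t=1$. In this case $\sigma^*\Theta_\sigma=\sigma^*\beta_\sigma+\ddc\log\rho(\sigma)^2$ is bounded, and (\ref{3.7}) holds. Otherwise we show that
\begin{align}\label{3.8}
|Hw|\leq C(1+|w|)\quad\text{at }x.
\end{align}

Suppose first that $\sigma$ passes within $\delta$ of $x$. The function $\zeta=(\tau-\sigma)/(\sigma'-\sigma)$ either omits $0$ and $1$ or is identically $1$. By (\ref{3.3}),
$$w=\log|\zeta|^2+O(1),\qquad Hw=\zeta'/\zeta+O(1)$$
at $x$. So (\ref{3.8}) follows from (\ref{1.4}).

Suppose next that $\sigma$ does not pass within $\delta$ of $x$. Then $\log d_\sigma$ and its first derivatives are bounded at $x$. In a chart containing $\sigma$ and $\sigma'$, the harmonic function $\log|\sigma'-\sigma|$ is bounded above. Harnack's inequality and (\ref{3.3}) give $|\p_z\log\rho_\sigma|\leq C(1+|\log\rho_\sigma|)$. This again gives (\ref{3.8}).

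By (\ref{3.5}) and (\ref{3.8}), $\Theta_\sigma(H)\leq Ct\,(1+(1-t)w^2)$. We have $t\leq e^{-w}$ and $1-t\leq e^{w}$. Using the first inequality for $w\geq0$ and the second for $w\leq0$, we obtain (\ref{3.7}).

Now integrate (\ref{3.6}) and (\ref{3.7}) over the leaves and use (\ref{1.2}). With $\kappa(x)=\int\sqrt t\,d\mu$, this yields
\begin{align}\label{3.9}
-C\kappa(x)\leq c(\theta_\eta)/dA\leq\theta_\eta(H)\leq C\kappa(x)\quad\text{at }x.
\end{align}
For every $r>0$,
$$\kappa(x)\leq\mu_{\pi x}\{y:d(x,y)\leq r\}+Cr^{-1}\sup\rho ,$$
where the supremum is taken over $\overline\Delta_1$. The first term tends to zero uniformly as $r\to0$, by compactness and the absence of atoms. For fixed $r$, the second tends to zero with $\eta$. So $\kappa\to0$ uniformly, and $c(\theta_\eta)\to0$.

Finally, let a section over $\widehat U$ through $x$ be given which either is a leaf or avoids $\supp T$. It lies in the chosen chart and can serve as $\tau$ in the argument above. When $M$ is closed there are finitely many $U_i$, so (\ref{3.1}) follows from (\ref{3.9}).
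\end{proof}

\begin{proof}[The proof of Theorem \ref{t2}]
Proposition \ref{p22}, applied over coordinate discs, shows that such a limit is flat. The converse is Proposition \ref{p31}.
\end{proof}

\section{Approximate geodesic-Einstein structures over a closed base}\label{s4}

In this section $M$ is closed of genus $q$ and $\alpha$ is a normalized class. We take for $\omega$ the metric of constant curvature and area one. We first deal with flat currents that are not diffuse.

\begin{lemma}\label{l41}
If $\alpha$ contains a flat current which is not diffuse, then $K\cdot\alpha=0$.
\end{lemma}
\begin{proof}
A fibre contains finitely many atoms of any given mass, and transport along the leaves permutes them. So the current can be written as $T'+\sum_km_k[Z_k]$ with $m_k>0$. Here the $Z_k$ are pairwise disjoint smooth closed curves, unramified over $M$, and $T'$ is a diffuse flat current, possibly zero. Each $Z_k$ either is a leaf of $T'$ or avoids its support.

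Proposition \ref{p31} gives representatives $\theta_\eta$ of $[T']$ with $\int_\X\theta_\eta^2\to0$ and $\int_{Z_k}\theta_\eta\to0$. Hence $[T']^2=[T']\cdot Z_k=0$, and
$$0=\alpha^2=\sum_km_k^2Z_k^2,\qquad\alpha\cdot Z_k=m_kZ_k^2 .$$
Since $Z_k^2=-K\cdot Z_k\leq0$, all the numbers $Z_k^2$ vanish. Now apply Lemma \ref{l11}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t1}]
Let $\theta_j$ be as in (\ref{1.3}). These forms are cohomologous and uniformly bounded below, so they have bounded mass. A subsequence converges to a current $T\in\alpha$, which is flat by Proposition \ref{p22}.

Conversely, let $T\in\alpha$ be flat. If $T$ is diffuse, Proposition \ref{p31} gives (\ref{1.3}). If it is not, Lemmas \ref{l41} and \ref{l11} show that $\alpha$ contains an admissible form with zero geodesic curvature.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t3}]
Let $T\in\alpha$ be a flat current. By Lemmas \ref{l11} and \ref{l41}, we may assume that $T$ is diffuse and that $K\cdot\alpha>0$. If $q=0$, the family is a product, because Teichm\"uller space is a bounded domain. Then $K/(2g-2)$ is the only normalized class. So we may also assume $q\geq1$.

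(1) Let $0<b<K\cdot\alpha$. For a large number $N$, the class $\gamma=K+N\alpha-bF$ satisfies
$$\gamma^2=(K-bF)^2+2N(K\cdot\alpha-b)>0,\qquad\gamma\cdot F>0 .$$
Thus $\gamma$ has positive intersection with every K\"ahler class. On a compact K\"ahler surface, such a class contains a closed positive current (cf. \cite{Lam}).

Fix $N$. Then take $\theta=\theta_\eta\in\alpha$ from Proposition \ref{p31}, and put $\epsilon=\epsilon(\eta)$. There is a singular metric on $K$ whose local weights $\psi$ are quasi-plurisubharmonic and satisfy
\begin{align}\label{4.1}
\ddc\psi\geq b\,\omega-N\theta .
\end{align}
The function
$$I(z)=\int_{\X_z}e^{\psi}\,\i dv\w d\bar v$$
is well defined and upper semicontinuous on $M$, and it is not identically zero. Let $z_*$ be a point at which it attains its maximum.

Let $f:\Delta_R\to M$ be the universal covering with $f(0)=z_*$, where $R=1$ if $q\geq2$ and $R=\infty$ if $q=1$. Then $f^*\omega=\ddc\varphi$, with
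$$\varphi=-\frac{\log(1-|z|^2)}{q-1}\quad(q\geq2),\qquad\varphi=c_0|z|^2,\ c_0>0\quad(q=1).$$
Pull the family back by $f$ and apply Proposition \ref{p22} to a sequence of the forms of Proposition \ref{p31}, which converges to $T$. Each section of the motion $\Phi$ either is a leaf of $T$ or avoids $\supp T$, so it satisfies (\ref{3.1}). Fix $0<r<R$. Since $H_j\to H$, for large $j$ all the sections $\sigma_a^j$ of the smooth motion $\Phi^j$ satisfy
$$(\sigma_a^j)^*\theta\leq2\epsilon\,\ddc\varphi\quad\text{near }\overline\Delta_r .$$

In a local coordinate $a$ on $\Sigma=\X_{z_*}$, put
$$\ell_a(z)=\psi(\Phi^j(z,a))+\log|\p_a(v\circ\Phi^j)(z,a)|^2 .$$
This does not depend on the fibre coordinate $v$, and the last term is harmonic in $z$. By (\ref{4.1}), $\ell_a-(b-2N\epsilon)\varphi$ is subharmonic or identically $-\infty$. Hence
$$e^{\ell_a(0)}\,e^{(b-2N\epsilon)\varphi(r)}\leq\frac1{2\pi}\int_0^{2\pi}e^{\ell_a(re^{\sqrt{-1}\vartheta})}\,d\vartheta .$$
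Integrate this over $\Sigma$ against $\i da\w d\bar a$. On the left we obtain a factor $I(z_*)$. By (\ref{2.1}) and the change of variables formula, for $|z|=r$,
$$\int_\Sigma e^{\ell_a(z)}\,\i da\w d\bar a\leq\frac{I(f(z))}{1-r^2/r_j^2}\leq\frac{I(z_*)}{1-r^2/r_j^2}.$$
Dividing by $I(z_*)$ and letting $j\to\infty$ gives
$$(b-2N\epsilon)\,\varphi(r)\leq-\log(1-r^2/R^2).$$
In both cases this says that $b-2N\epsilon\leq q-1$. Now let $\eta\to0$ and then $b\to K\cdot\alpha$.

(2) By Lemma \ref{l11}, it suffices to show that $K\cdot\alpha=0$. For $q\leq1$ this follows from (1). Suppose that $\alpha$ is semiample. Since $\alpha^2=0$, we have $\alpha=[p^*\omega_Q]$ for a morphism $p:\X\to Q$ onto a curve and a K\"ahler form $\omega_Q$. Then $\int T\w p^*\omega_Q=0$, so $p$ is constant on the leaves of $T$.

A global leaf is an unramified covering of $M$ contained in a fibre of $p$, so it is a closed curve. As $T$ is diffuse, there are uncountably many such curves. One of them, $Z$, is therefore a component of a smooth fibre of $p$. Then $Z^2=\alpha\cdot Z=0$, and Lemma \ref{l11} applies.
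\end{proof}

\begin{proof}[The proof of Corollary \ref{c4}]
Let $E$ be an elliptic curve. Choose curves $\Sigma$ and $M$, of genera $g$ and $q$, with nonconstant maps $f_1:\Sigma\to E$ and $f_2:M\to E$. Put
$$\X=\Sigma\times M,\qquad p(x,z)=f_1(x)-f_2(z),\qquad L=p^*\mathcal{O}_E(0).$$
Then $L$ is relatively ample and semiample, and $L^2=0$. So $\alpha=c_1(L)/\deg f_1$ is nef, and the triple is semistable. On the other hand,
$$K\cdot\alpha=(2g-2)\,\frac{\deg f_2}{\deg f_1}>0 .$$
By Theorem \ref{t3}(2), $L$ admits no approximate geodesic-Einstein structure.
\end{proof}

\begin{rem}
For real classes, strict stability does not help. In the example take $M=E$, and let $\xi$ be a nonzero holomorphic one-form on $E$. For an irrational real number $\nu$, consider the form $\xi_\nu=f_1^*\xi-\nu\,\pi^*\xi$ on $\Sigma\times E$. The class of $\i\xi_\nu\w\bar\xi_\nu$ has square zero. It is positive on every curve, since the corresponding linear foliation of $E\times E$ has no closed leaf. Its intersection with $K$ is positive, so by Theorem \ref{t3}(1) its normalized multiple does not satisfy (\ref{1.3}).
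\end{rem}

\begin{rem}
Two questions remain open. Over a disc, every measure on a fibre and every motion give a flat current. Over a closed base of genus $q\geq2$, however, we do not know whether a normalized class with $K\cdot\alpha>0$ can contain a flat current. By Theorem \ref{t1}, this is exactly the question whether approximate geodesic-Einstein structures exist outside the case described in Theorem \ref{t3}(2).

Also, Lemma \ref{l21} needs a bound on the whole geodesic curvature. When $\dim M\geq2$, condition (\ref{0.1}) controls only its trace. Our method does not decide whether semistability implies (\ref{0.1}) over such a base.
\end{rem}

\end{document}
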